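# Current reversals in the boundary-driven 2D Ising model: the exact equation of state at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature equation of state of the 2D Ising model with Kawasaki dynamics between two independent spin flip reservoirs of magnetizations $\pm m_+$, for fixed and stochastic boundary conditions. Let $\beta\to\infty$ with $(1-m_+)/(1-m_\beta)\to\lambda$, where $m_\beta$ is the spontaneous magnetization. We prove that $e^{12\beta}J$ converges, where $J$ is the stationary current. In every box the limit is downhill for $\lambda\le1$ and uphill for $\lambda\ge\sqrt6$. We then let the box grow at fixed aspect ratio. The first reversal tends to $\lambda=1$, where the interface moves from the centre to a wall. In squares, the limiting current per bond is uphill and nonzero for every $\lambda>1$. In long channels it changes sign at least three times, and a second downhill window fills $1<\lambda<2.41\ldots$ as the aspect ratio tends to zero. The limit $\beta\to\infty$ is always taken first; infinite volume at fixed temperature is not treated.

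## I. Introduction

A stationary current is *uphill* when it carries particles from the less dense reservoir to the denser one. The effect has been known in mixtures since Darken [1]. Colangeli, De Masi and Presutti [2] found it in a one-component lattice gas with Kac interaction. Rigorous results are available for a mesoscopic Kac equation [3], for Ginzburg–Landau models [4], and for particles that switch between two layers [5].

For the nearest-neighbour Ising model, the published evidence is numerical [6–8]. Colangeli, Giardinà, Giberti and Vernia [6] coupled Kawasaki dynamics to independent spin flip (ISF) reservoirs. They saw the current turn uphill when $m_+$ falls below a value $m_{\rm crit}$, and conjectured that in large boxes $m_{\rm crit}$ tends to the spontaneous magnetization [9]

$$m_\beta=\big[1-\sinh^{-4}(2\beta)\big]^{1/8}=1-2e^{-8\beta}(1+o(1)).\tag{1}$$

Colangeli, Giberti, Vernia and Kröger [7] compared several reservoirs and boundary conditions. They mapped the *equation of state*, that is, $J$ as a function of $m_+$, and observed repeated changes of sign. They left open whether uphill currents survive in infinite volume.

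Here we compute the equation of state near $m_\beta$ to leading order at low temperature, with the Metropolis rates and ISF reservoirs of [6,7]. To this order we confirm the conjecture on $m_{\rm crit}$ and show that the uphill current persists as a square box grows. We also find that the equation of state depends on the shape of the box, with further reversals in long channels.

The closest analytical work is that of Maes and O'Kelly de Galway [10]. They found the dominant low-temperature states of a one-dimensional Kawasaki chain with detailed balance reservoirs, and described its motion as a random walk of an interface. Low-temperature Kawasaki dynamics in two dimensions is studied in [11–13], and our return estimate follows the idea of lowering the energy step by step [14]. Those methods assume reversibility, which ISF reservoirs violate. The violation matters at leading order here.

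Section II defines the model. Section III states and proves the results, and Section IV discusses their scope.

## II. The model

Spins $\sigma_i=\pm1$ occupy $\Lambda=\{1,\dots,L\}\times\mathbb Z/M\mathbb Z$, with $L,M\ge8$. Ghost spins $\sigma^o$ occupy columns $0$ and $L+1$.

### A. Kawasaki dynamics in the bulk

The Hamiltonian is

$$H=-\sum_{\langle i,j\rangle\subset\Lambda}\sigma_i\sigma_j-\sum_{\langle i,j\rangle:\ i\in\Lambda,\ j\notin\Lambda}\sigma_i\sigma^o_j ,\tag{2}$$

with each bond counted once. Neighbouring spins of $\Lambda$ are exchanged at rate $\min(1,e^{-\beta\Delta H})$.

### B. Boundary conditions and reservoirs

We consider two boundary conditions.

- **Fixed (FX)** [6]. The ghost spins are $-1$ on the left and $+1$ on the right.
- **Stochastic (SB)** [7]. The ghost spins are redrawn independently at each attempted exchange, with mean $-m_+$ on the left and $m_+$ on the right.

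The reservoir $\mathcal R_+$ flips each spin of column $L$ at rate $(1-\sigma_im_+)/2$. The reservoir $\mathcal R_-$ flips each spin of column $1$ at rate $(1+\sigma_im_+)/2$. The dynamics is invariant under vertical translations and under the *mirror symmetry*, which reflects the box and reverses all spins.

### C. Observables

Let $\nu$ be the stationary measure. The current $J$ is the net rate at which plus spins cross a horizontal bond from left to right, so $J>0$ is uphill. Let $I_t$ be the net number of minus spins inserted by $\mathcal R_+$. Then $MJ$ is the stationary growth rate of $I_t$.

Put $\varepsilon=e^{-4\beta}$ and $\rho=(1-m_+)/2$. We study the limit

$$\beta\to\infty,\qquad \rho/\varepsilon^2\to\lambda\in(0,\infty).\tag{3}$$

By (1), this means $(1-m_+)/(1-m_\beta)\to\lambda$. Until Section III D the box is fixed, and constants $C$ may depend on $L,M,\lambda$.

### D. Defects and levels

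A *defect* is a minus spin in column $L$ or a plus spin in column $1$. Defects are created at rate $\rho$ per site and removed at rate $1-\rho$. A configuration without defects is *clean*. Removing all defects gives the *projection* of a configuration.

With FX ghosts, define the *level* $n(\sigma)=(H(\sigma)-\min H)/4$. Counting broken bonds gives

$$n=K+R.\tag{4}$$

Here $K$ is the number of maximal arcs of minus spins in non-constant columns, and $M+2R$ is the number of sign changes along the rows, ghosts included. Every non-constant column and every non-monotone row therefore contributes at least one.

Suppose an exchange moves a minus spin with $k$ minus neighbours to a site where it has $k'$. The level changes by $k-k'$, and the FX rate is $\varepsilon^{\max(k-k',0)}$. Exchanges are thus reversible for the weights $\varepsilon^n$.

A jump is *free* if it is a removal or an exchange that does not raise the level. All other jumps have rate $O(\varepsilon)$. A spin opposite to its four neighbours is *isolated*; flipping it lowers the level by two. An *exit* is an exchange that brings a defect into a boundary column, and an *entry* is the reverse. An exit from a clean configuration produces an isolated defect.

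Let $S$ be the set of clean configurations of level at most one. Split it into classes $S_N$ according to the number $N$ of minus spins in columns $2,\dots,L-1$, where $0\le N\le\bar N=M(L-2)$. Throughout, we write

$$N=(c-2)M+j,\quad 0\le j<M,\qquad \ell=M-j,\qquad D=L-c,\qquad D'=c-1 .$$

By (4), a configuration of $S_N$ is minus to the left of column $c$ and plus to its right. Column $c$ holds an arc of $j$ minus spins and a *gap* of $\ell$ plus spins. If $j=0$, the class is a single configuration of level zero, which we call *flat*. Otherwise it consists of $M$ translates of level one.

### E. Green functions

The Green function of a finite chain killed on leaving a set is a ratio of two polynomials in the jump rates, with nonnegative coefficients and degree at most the number of states [15]. Multiplying all rates by bounded factors, or by factors $1+o(1)$, therefore changes it by a factor of the same kind.

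Averaging over SB ghosts multiplies each FX rate by $1+O(\rho/\varepsilon)=1+O(\varepsilon)$. The probabilities, frequencies and mean times estimated below are built from rates and Green functions by sums and products. They consequently have the same limits for FX and SB, and we argue for FX.

We also use the correspondence between reversible chains and electrical networks, and Rayleigh's principle: cutting edges lowers an effective conductance, and identifying nodes raises it [16].

## III. Results and discussion

**Theorem 1 (every box).** In the limit (3), $\nu$ concentrates on flat configurations, and $e^{12\beta}J$ converges to the continuous function $\mathcal J(\lambda)$ of Eq. (12). This function is the same for FX and SB. It is negative for $\lambda\le1$ and positive for $\lambda\ge\sqrt6$.

The smallest zero $\lambda_{\rm crit}$ of $\mathcal J$ is the low-temperature counterpart of $m_{\rm crit}$. To describe large boxes, set

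$$\theta=\frac1{4\pi}\int_0^{2\pi}\Big[7-4\cos\varphi-\sqrt{(7-4\cos\varphi)^2-4}\Big]d\varphi,\qquad \lambda_*=\sqrt{6-\theta}.\tag{5}$$

We shall see that $2.41<\lambda_*<2.42$. Lemma 2 defines numbers $v_\ell$, $\ell\ge2$, as sums of absorption probabilities. They satisfy $\frac15\le \ell-2v_\ell\le\frac65$. For $\lambda>1$ and $g>0$, put

$$F(\lambda,g)=\frac{\lambda^2-\lambda_*^2}{7-\theta}+g\Big[\lambda+(\lambda-1)\sum_{\ell\ge1}p_\ell\Big],\qquad p_1=\lambda,\quad \frac{p_\ell}{p_{\ell-1}}=\frac{\ell-v_\ell+\lambda g}{\lambda v_\ell+g}.\tag{6}$$

**Theorem 2 (large boxes).** After the limit (3), let $L,M\to\infty$ with $M/L\to g\in(0,\infty)$.

1. If $\lambda>1$, then $\mathcal J(\lambda)\to F(\lambda,g)$. The flat configurations $N=0$ and $N=\bar N$, whose interfaces touch a boundary column, each have probability tending to $1/2$.
2. If $\lambda<1$, a flat interface at distance $i$ from the centre has probability at most $Ce^{-i^2/C}$, with $C$ depending only on $\lambda$ and $g$.

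These two regimes correspond to the bump and the instanton of [6,7].

**Corollary.**

1. For every $g$, $\lambda_{\rm crit}\to1$.
2. If $g\ge5/7$, in particular for squares, then $F(\lambda,g)>0$ for all $\lambda>1$.
3. $F(\lambda,g)>0$ for $\lambda\ge\lambda_*$ and every $g$. For each $\lambda\in(1,\lambda_*)$, $F(\lambda,g)<0$ when $g$ is small.
4. Take $g$ small, then the box large, then $\beta$ large. The current $J$ changes sign at least three times in the range $1<(1-m_+)/(1-m_\beta)<\sqrt6$.

### A. Return to a flat interface

We first control configurations of arbitrary energy, including those with several interfaces.

**Lemma 1.** Let $\tau$ be the hitting time of the flat configurations. From any starting point,
$$E\tau\le C\varepsilon^{-3},\qquad E\sup_{t\le\tau}|I_t-I_0|\le C .$$

*Proof.* Let $x$ be the rightmost column of a clean configuration that contains a minus spin. To *peel* a minus spin of this column is to move it horizontally to column $L$ and remove it. If it has $k$ minus neighbours, the first jump raises the level by $k$ and isolates it. The remaining jumps are free, and the total change of level is $k-2$.

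Call a clean configuration *soft* if it, or its mirror image, has such a spin with $k\le2$. Otherwise call it *rigid*. In a rigid configuration of positive level, columns $x-1$ and $x$ are entirely minus, and the mirror statement also holds.

We cut the trajectory into stages. Any prescribed bounded sequence of free jumps is followed within unit time with probability at least $1/C$. We use such stages to remove defects and to complete peelings. The other stages rest on the following estimate.

*Escape estimate.* Let a chain be reversible with weights $w$ on a connected set $A$. The conductance of a jump from $\sigma$ is $w(\sigma)$ times its rate. Divide the jumps leaving $A$ into successes and failures, and assume:

- jumps inside $A$ have conductance at least $\varepsilon^{s-1}$;
- failures have conductance at most $C\varepsilon^s$;
- some success has conductance at least $\varepsilon^{s'}$, where $s'\in\{s-1,s\}$.

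Then success has probability $p\ge1/C$, and the mean time spent at $\sigma$ is at most $Cw(\sigma)\varepsilon^{-s'}$.

Indeed, that mean time divided by $w(\sigma)$ is the voltage when a unit current enters at the starting point and the exterior of $A$ is grounded. No edge carries more than unit current, and the distinguished success carries at most $p$. All voltages are therefore at most $p\varepsilon^{-s'}+C\varepsilon^{1-s}$. This gives the time bound and $1-p\le C(p+\varepsilon)$.

*Soft configurations.* Let $\eta$ be soft of level $n$, say on the right. Let $A$ be its component, under exchanges, among clean configurations of level $n$ or $n+1$. Take $w=\varepsilon^{\rm level}$ and $s=n+2$.

The successes are the jumps to configurations whose projection has level below $n$ and, if $k=2$, the first jump of the peeling. If $k\le1$, the peeling leaves $A$ by a success of the first kind. All other jumps out of $A$ have conductance $O(\varepsilon^{n+2})$; for exits, this is because the new defect is isolated. The escape estimate applies, with mean duration $O(\varepsilon^{-2})$.

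A peeling with $k=2$ leaves column $x$ non-constant, so the configuration stays soft. After at most $M$ peelings the level has decreased.

*Rigid configurations.* Let $\eta$ be rigid of level $n\ge1$. Peeling consecutive spins of column $x$ gives configurations $\eta_0=\eta,\eta_1,\dots,\eta_M$. The first and last have level $n$, and the others have level $n+1$. Let $T$ be the set of configurations whose projection

- has level below $n$, or
- has level $n$ and is soft, or
- has level $n$ and no minus spin in columns $\ge x$.

Thus $\eta_M\in T$. Consider the clean configurations of level at most $n+2$, with weights $\varepsilon^{\rm level}$. Add the clean configurations of level $n$ with one defect inserted, with weight $\varepsilon^{n+2}$. Delete $T$, and let $A$ be the component of $\eta_i$, where $i<M$.

All level-$n$ projections in $A$ are rigid. Hence a defect moves along its column without changing the level, and no free exchange is made possible by the defect except its own motion. Replace the creation and removal rates by $\varepsilon^2$ and $1$, as Section II E permits. The chain on $A$ is then reversible, with conductances at least $\varepsilon^{n+2}$. Jumps leaving $A$ without entering $T$ have conductance $O(\varepsilon^{n+3})$.

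Take $s=n+3$. The successes are the jumps into $T$ and, for $i\le M-2$, the first jump of the next peeling, which has conductance $\varepsilon^{n+3}$. For $i=M-1$, the peeling stays at level at most $n+2$ and enters $T$. The escape estimate applies, with mean duration $O(\varepsilon^{-3})$.

*The variation of $I$ in a rigid stage.* Reservoir jumps inside $A$ have conductance of order $\varepsilon^{n+2}$. If some success has conductance at least $\varepsilon^{n+2}$, their mean number is bounded.

Otherwise $A$ has the following closure property: every exchange from a clean configuration of $A$ to level at most $n+2$ stays in $A$. Let $A'$ consist of those $\sigma\in A$ obtained by adding one minus spin, to the right of some column $a$, to a clean $\xi\in A$ whose columns $a-1,a$ are minus and whose later columns are plus. By (4), $n(\sigma)\ge n(\xi)+1$.

Inside $A$, creations by $\mathcal R_+$ enter $A'$, and removals by $\mathcal R_+$ leave it. We check that no other jump inside $A$ leaves $A'$.

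- Moving the extra spin preserves $A'$.
- A creation from $\sigma$ leaves $A$, since $n(\sigma)\ge n+1$.
- Moving a minus spin out of column $a$ gives level at least $n(\xi)+3$, and so leaves $A$.
- Any other exchange can also be applied to $\xi$. It gives a configuration $\xi'$ of level at most $n+1$, so $\xi'\in A$. This $\xi'$ is clean, since an exit within $A$ leads to level $n+2$. Suppose it had a plus spin in column $a-1$. That spin would be isolated, and moving it to column $a$ would give a soft configuration of level at most $n$, contradicting closure. So $A'$ is preserved.

Jumps inside $A$ are reversible. The change of $I$ inside $A$ therefore equals the change of the indicator of $A'$, and is bounded.

*Iteration.* A bounded number of consecutive successful stages reaches level zero, and this has probability at least $1/C$. After a failure we remove the defects and begin again. The number of stages thus has a geometric tail. Each stage has conditional mean duration $O(\varepsilon^{-3})$ and bounded conditional mean oscillation of $I$. $\square$

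### B. Excursions of the interface

An *excursion* begins with a jump from $S$ and ends at the next visit to $S$. Let $W$ be its increment of $I-\lceil N/M\rceil$. Since $N$ is bounded, $MJ$ is the stationary mean of the total $W$ per unit time. Subtracting $\lceil N/M\rceil$ will give $W=0$ for the most frequent excursions.

Put $f_N=\nu(\eta)\varepsilon^{-n(\eta)}$ for $\eta\in S_N$. By translation invariance this does not depend on $\eta$. The *intensity* of a family of excursions from $S_N$ is the rate at which they start from $\eta$, multiplied by $\varepsilon^{n(\eta)}$ and summed over $\eta\in S_N$. Their stationary frequency is $f_N$ times their intensity. We weight occupation times in the same way.

**Exceptional excursions.** Between its first jump and the next action of a reservoir, an excursion is a Kawasaki path. The Green function of this killed path satisfies
$$\varepsilon^{n(\sigma)}G(\sigma,\sigma')=\varepsilon^{n(\sigma')}G(\sigma',\sigma).$$
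Let $P_\sigma(N)$ be the probability of entering $S$ through $S_N$, from $\sigma$, before a reservoir acts. The symmetry of $G$ shows that excursions leaving $S_N$ by an exchange spend at $\sigma\notin S$ the weighted time

$$\varepsilon^{n(\sigma)}P_\sigma(N).\tag{7}$$

For excursions beginning with a creation, the same identity gives $O(\varepsilon^{n(\sigma)})$. Here we use that a creation raises the level by at most two, and that $G(\sigma,\sigma')\le1/(1-\rho)$ when $\sigma'$ has a defect.

Exchanges to level four or more therefore have intensity $O(\varepsilon^4)$. So do creations from clean configurations outside $S$. Otherwise a defect appears by creation from $S$, or by an exit to level at most three. In both cases the result is some $\eta\in S$ with one defect inserted.

These appearances have intensity $O(\varepsilon^2)$ if $\eta$ is flat, and $O(\varepsilon^3)$ if not. Defects survive for a time of order one. From a flat configuration with a defect, all non-free jumps have rate $O(\varepsilon^2)$. Hence non-free jumps in the presence of a defect also have intensity $O(\varepsilon^4)$.

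Some excursions below end with a *final relaxation*. This is a phase entered with intensity $O(\varepsilon^3)$, during which free jumps can always lead to $S$. A non-free jump during such a phase again has intensity $O(\varepsilon^4)$.

Call an excursion *exceptional* if it contains any of these jumps of intensity $O(\varepsilon^4)$. By Lemma 1, exceptional excursions contribute $O(\varepsilon^4)\max f$ to $MJ$ and $O(\varepsilon)\max f$ to $\nu$. The weighted time spent outside $S$ before any such jump is $O(\varepsilon^2)$. From now on we consider only non-exceptional excursions.

**Regular cases.** Insert a right defect in $\eta\in S_N$. Suppose that $\eta$ is flat, or $D\ge3$, or $D=2$ and $j\ge2$. We call these cases *regular*.

In them no exit is free. The defect can assist only one other exchange, which moves a minus spin from $(L-2,y)$ to the site $(L-1,y)$ beside it. That exchange has $k\ge2>k'=1$ and is not free. The projection therefore stays in $S_N$ until the defect enters or is removed.

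**Separation of the reservoirs.** Call a clean configuration *reducible* if its rows are monotone and its only non-constant column has two arcs, with an arc or a gap of length one.

An exchange within a column that does not reduce the number of arcs leaves an arc or a gap of length one. Free jumps therefore preserve reducibility until the arcs merge. They can always bring the merger about, by moving the unit arc or gap. Thus a reducible configuration reaches $S$, with unchanged $N$, with probability $1-O(\varepsilon)$. When one is met after a reservoir has acted, the rest of the excursion is a final relaxation.

Now let $0\le j\le M-2$, and consider configurations with as many minus spins as those of $S_{N+1}$. Let $\mathcal A$ consist of those of level at most three that are minus to the left of column $c$ and have a minus spin to its right. This set contains $S_N$ with a right defect inserted. There are two ways to leave it by an exchange.

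- A minus spin moves from column $c-1$ to column $c$. The result has three non-constant columns and a non-monotone row, so its level is at least four.
- The last minus spin to the right of column $c$ moves into that column. Before the jump, its row and column contribute two to (4), so column $c$ has at most one arc. The result is in $S_{N+1}$ or is reducible.

An excursion that begins with a creation by $\mathcal R_+$ from $S_N$ therefore never involves $\mathcal R_-$, provided the relaxations after a removal do not; these are described below.

**The step $j=0$.** Here $\mathcal A$ describes one isolated spin performing a random walk. By (7), the intensities of $N\to N+1$ and $N+1\to N$ through $\mathcal R_+$ are

$$(\lambda\alpha+o(1))\varepsilon^2\quad\text{and}\quad(\alpha+o(1))\varepsilon^2,\qquad \alpha=M/(D+1).\tag{8}$$

Both have $W=0$. The mirror statement holds for $j=M-1$ and $\mathcal R_-$.

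**The steps $1\le j\le M-2$.**

**Lemma 2.** Excursions from $S_N$ that begin with a creation by $\mathcal R_+$ and reach $S_{N+1}$ have $W=1$ and intensity $(\lambda v+o(1))M\varepsilon^3$. The others beginning with such a creation have $W=0$, and end in $S_N$ or, only if $j=1$, in $S_{N-1}$.

Excursions from $S_{N+1}$ that begin with an exchange and include a removal by $\mathcal R_+$ have $W=-1$ and intensity $(u+o(1))M\varepsilon^3$. They also end in $S_N$ or, only if $j=1$, in $S_{N-1}$.

The numbers $u(j,D)$ and $v(j,D)$ do not depend on $\lambda$ or $L$, and have these properties.

1. $v\le u\le6v$ and $v\le M$.
2. In the regular cases, $u=v\ge\ell/(D+1)$. In the other cases, $v\ge\ell/49$.
3. For $D_2\ge D_1\ge3$,
$$\frac1{v(j,D_2)}\ge\frac1{v(j,D_1)}+\frac{D_2-D_1}{M}.$$
In particular, $v(j,D)\le M/(D-2)$ for $D\ge3$.
4. For $D=1$ and $j\ge2$, we have $u+v=\ell$ and $\frac15\le u-v\le\frac65$. At fixed $\ell$, $v$ converges to a limit $v_\ell$ as $M\to\infty$.

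*Proof.* Fix $\eta\in S_N$. Then $v$ is the limit of the sum of $P_\sigma(N+1)$ over the configurations $\sigma$ obtained by inserting a right defect in $\eta$. In particular, $v\le M$.

*Regular cases.* The configurations with a right defect that can be reached are exactly these $\sigma$ and their translates. They have level three, so (7) gives $u=v$.

Form a network on the reachable part of $\mathcal A$. Identify $S_{N+1}$ and the reducible configurations with one terminal. Join each configuration with a defect to a second terminal by an edge of conductance $\varepsilon^3$. All conductances are $\varepsilon^2$ or $\varepsilon^3$. Hence $Mv$ is the effective conductance obtained by contracting the former edges and giving the latter unit conductance.

For each of the $M$ positions of the arc and each of the $\ell$ rows of its gap, there is a horizontal path of $D+1$ edges between the terminals. These paths are edge-disjoint, which proves $v\ge\ell/(D+1)$.

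When a minus spin first reaches column $c+3$, it is isolated, so the rest of the configuration lies in $S_N$. While it remains in that column or beyond, only this spin and the arc can move. In the network for $D_2$, identify all configurations having this spin in the same column beyond $c+D_1$. The result is the network for $D_1$ in series with $D_2-D_1$ groups of $M^2$ parallel edges. This proves property 3.

*The case $D=2$, $j=1$.* The only new configuration with a defect is the horizontal pair at $(L-1,y),(L,y)$, which has level three. It adds one edge to the reservoir terminal for each $y$.

Its two free jumps are the way back and the removal. Its value of $P(N+1)$ is therefore asymptotically half that of the configuration from which it arose, and (7) gives $v\le u\le3v/2$. Removal from the pair leaves a single minus spin to the right of the full columns. Its final relaxation ends in $S_N$ or $S_{N-1}$.

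A defect in a row of the gap reaches column $c$ in two jumps. At each of them, at most seven free jumps are available. Thus $v\ge\ell/49$.

*The case $D=1$.* A defect created beside the arc gives level two. It cannot enter, since entry requires a configuration of level three.

For a defect beside site $y$ of the gap, let $h(y)$ be the probability that free jumps make the configuration clean before any removal. Here we take the removal rate to be one. Each such starting configuration is produced by creation with intensity $(\lambda+o(1))\varepsilon^3$. By (7), it is produced by an exit, in excursions from $S_{N+1}$, with intensity $(1+o(1))\varepsilon^3$. Therefore

$$v=\sum_y h(y),\qquad u=\sum_y(1-h(y)),\qquad u+v=\ell.$$

At most seven free jumps compete initially, so $h\ge1/7$. From any configuration, the rate of an entry that makes it clean is at most the removal rate, so $h\le1/2$. This proves properties 1 and 2.

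If $j=1$, a removal leaves one minus spin in the last two columns, and the excursion ends in $S_N$ or $S_{N-1}$.

If $j\ge2$, a second defect cannot appear. A free exit would require an arc of length one in a row adjacent to the defect. The defect would then be isolated, and (4) would force $j=1$. Column $L-1$ has at most two arcs, so a removal leaves a configuration that is reducible or in $S_N$.

For $j\ge2$, number the gap sites $1,\dots,\ell$. At an interior site, the free jumps are entry, removal and two vertical steps. At an end site there are five free jumps: entry, removal, a step inward, a step onto the arc, and a move of the arc's last spin to the site beside the defect. Let $\tilde h\in[0,\frac12]$ be the probability corresponding to $h$ after this last jump. Then

$$4h(y)=1+h(y-1)+h(y+1)\quad(1<y<\ell),\qquad 5h(1)=1+h(2)+\tilde h .$$

Summing, and using the symmetry of the gap, gives

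$$u-v=2\big(2h(1)-\tilde h\big)=\tfrac25\big(2+2h(2)-3\tilde h\big)\in\big[\tfrac15,\tfrac65\big].$$

Finally, the number of available free jumps is bounded, and the defect is removed at rate one. The number of jumps before absorption thus has an exponential tail, uniformly in $M$. At fixed $\ell$, any fixed number of initial jumps is unaffected by $M$ once $M$ is large. This proves convergence to $v_\ell$. $\square$

### C. The equation of state in a finite box

It remains to consider excursions through configurations with as many minus spins as a flat one. These connect a flat class only with its two neighbours, or those neighbours with each other. They have intensity $O(\varepsilon^3)$, as we shall see.

The mirror images of the excursions in Lemma 2 have $W=0$. For the step between $N$ and $N+1$, their coefficients are
$$u'=u(M-1-j,D'),\qquad v'=v(M-1-j,D').$$

In stationarity, the frequencies of upward and downward crossings between $N$ and $N+1$ agree. Equation (8) and Lemma 2 give $f_{N+1}=q_Nf_N+o(\max f)$, where

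$$q_N=\begin{cases}\lambda,& j=0,\\[2pt] \dfrac{\lambda v+u'}{u+\lambda v'},&1\le j\le M-2,\\[8pt] 1/\lambda,& j=M-1.\end{cases}\tag{9}$$

All $f_N$ are therefore comparable. Non-flat configurations have total probability $O(\varepsilon)\max f$, so the $f_N$ converge. We keep the notation $f_N$ for the limits. They are determined by (9) and by $\sum_{N\text{ flat}}f_N=1$.

**Flat interfaces away from the walls.** Let $N$ be flat, with $0<N<\bar N$. Defects on either side are in a regular case. We obtain a network with three terminals: $S_N$ and the two reservoirs. Their source strengths are $f_N$, $\lambda f_{N-1}$ and $\lambda f_{N+1}$. By (9), the last two equal $\lambda^2f_N$.

A passage from either reservoir to $S_N$ has $W=1$, and the reverse passage has $W=-1$. A passage between the reservoirs has $W=0$. The contribution to $\lim J/\varepsilon^3$ is thus $\kappa_Nf_N$, where

$$\kappa_N=(\lambda^2-1)\gamma_N,\qquad0<\gamma_N\le1.\tag{10}$$

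Here $M\varepsilon^3\gamma_N$ is asymptotically the effective conductance between $S_N$ and the two reservoirs. It is positive because a spin can be peeled at level three. The upper bound holds because only $M$ edges, each of conductance $\varepsilon^3$, leave $S_N$.

**Flat interfaces at a wall.** Let $N=\bar N$. Let $X_y$ be the configuration obtained by exchanging $(L-1,y)$ and $(L,y)$. It is produced from $S_{\bar N}$ with frequency asymptotic to $f_{\bar N}\varepsilon^3$. It is produced by creation from $S_{\bar N-1}$ with frequency asymptotic to $\lambda f_{\bar N-1}\varepsilon^3=\lambda^2f_{\bar N}\varepsilon^3$.

There are seven free jumps from $X_y$:

- the exchange is undone;
- the defect is removed;
- the defect or the plus spin moves vertically, in four ways;
- the plus spin moves to column $L-2$.

A vertical move lowers the level to two, after which the exchange cannot be undone. After the last kind of jump, let $\theta_{L,M}\in(0,1)$ be the probability of returning to some $X_{y'}$ by free jumps. The exchange is ultimately undone with probability
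$$r=\frac1{7-\theta_{L,M}}.$$

If it is not undone, the defect is removed, and a final relaxation ends in $S_{\bar N}$ or $S_{\bar N-1}$. An excursion starting from $S_{\bar N}$ has $W=-1$ exactly when the exchange is not undone. One starting by creation has $W=1$ exactly when it is undone. Otherwise $W=0$. Together with the mirror symmetry, this gives

$$\kappa_0=\kappa_{\bar N}=r\lambda^2-(1-r).\tag{11}$$

**Proof of Theorem 1.** A step with $1\le j\le M-2$ contributes $\lambda vf_N-uf_{N+1}$ to $\lim J/\varepsilon^3$. Using (9), we obtain

$$\boxed{\ \mathcal J(\lambda)=\sum_{N:\ 1\le j\le M-2}f_N\,\frac{\lambda^2vv'-uu'}{u+\lambda v'}+\sum_{N\ \rm flat}\kappa_Nf_N\ }\tag{12}$$

This is a rational function of $\lambda$ with no poles in $(0,\infty)$.

For $\lambda\le1$, all terms are nonpositive because $u\ge v$ and $u'\ge v'$. The wall terms are negative because $r<1/6$.

Since $D+D'=L-1\ge7$, at least one side of every step is regular. Hence $uu'\le6vv'$. For $\lambda\ge\sqrt6$, all terms are therefore nonnegative, and the wall terms are positive because $r>1/7$. $\square$

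### D. Large boxes

We now prove Theorem 2. Constants in this subsection depend only on $\lambda$, $g$ and an auxiliary small $\delta>0$. The mirror symmetry gives $f_N=f_{\bar N-N}$, so it suffices to consider $D\le D'$.

The factors $\lambda$ and $1/\lambda$ in (9) cancel across a column. The ratio of the probabilities of its two adjacent flat interfaces is therefore

$$\Pi_c=\frac{f_{(c-1)M}}{f_{(c-2)M}}=\prod_{j=1}^{M-2}q_{(c-2)M+j}.$$

**Columns with $D\ge3$.** Here $q_N=\Gamma(t_j)$, where
$$\Gamma(t)=\frac{\lambda t+1}{t+\lambda},\qquad t_j=\frac{v(j,D)}{v(M-1-j,D')}.$$
The function $\Gamma$ increases if $\lambda>1$ and decreases if $\lambda<1$. It takes values between $\lambda$ and $1/\lambda$, and satisfies $\Gamma(1/t)=1/\Gamma(t)$.

Define $t_j^0$ by replacing $D$ with $D'$ in $t_j$. Pairing $j$ with $M-1-j$ gives $\prod_j\Gamma(t_j^0)=1$. By Lemma 2, $t_j\ge t_j^0$ for all $j$. For $M/3\le j\le2M/3$, the same lemma gives

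$$C^{-1}\le t_j^0\le C,\qquad \frac{t_j}{t_j^0}\ge1+\frac{D'-D}{3L}.$$

Consequently, for $\lambda\ne1$,

$$\operatorname{sign}(\lambda-1)\,\log\Pi_c\ge(D'-D)/C.\tag{13}$$

**Columns with $D=1,2$.** Here $u'=v'\le M/(D'-2)$ is bounded. Also $v\ge\ell/49$, and $0\le u-v\le6/5$ unless $j=1$. Thus $q_N\to\lambda$ as $\ell\to\infty$, uniformly in the box and in $j\ge2$. By property 1 of Lemma 2, every $q_N$ lies between two positive constants. It follows that

$$C^{-1}(\lambda e^{-\delta})^i\le\frac{f_{\bar N}}{f_{\bar N-i}}\le C(\lambda e^{\delta})^i,\qquad 0\le i\le2M.\tag{14}$$

**The case $\lambda<1$.** Choose $\delta$ with $\lambda e^\delta<1$. For large boxes, (14) extends (13) to $D=1,2$. If the right edge of column $c$ is at distance $i=c-L/2$ from the centre, then $D'-D=2i-1$. Summing (13) from the centre proves part 2.

**The case $\lambda>1$.** By (13), the probabilities of flat interfaces increase towards the walls. Within a column with $D\ge3$, the $f_N$ exceed either flat endpoint by at most a factor $\lambda^M$. Equation (14) thus bounds them by
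$$C\lambda^M(\lambda e^{-\delta})^{-2M}f_{\bar N}.$$
It also bounds the column $D=2$ directly.

For small $\delta$, all classes outside the two wall columns therefore have exponentially small $f_N$. Their contribution to (12) tends to zero, since there are at most $LM$ terms, each bounded by $CM$ times an adjacent $f_N$. Moreover $f_0=f_{\bar N}\to1/2$.

In the right wall column, put $\hat p_\ell=f_{\bar N-\ell}/f_{\bar N}$. The step from gap $\ell$ to gap $\ell-1$ has $u'=v'=b_\ell$, where $b_\ell=v(\ell-1,L-2)$. Lemma 2 gives

$$\frac{M-\ell+1}{L-1}\le b_\ell\le\frac M{L-4}.$$

Hence $b_\ell\to g$ at fixed $\ell$. By (9), $\hat p_\ell$ converges to $p_\ell$ of (6). The contribution of this step to the current is

$$\lambda vf_N-uf_{N+1}=b_\ell(\lambda\hat p_{\ell-1}-\hat p_\ell)f_{\bar N}.$$

Equation (14) justifies dominated convergence. Adding the two walls gives

$$\mathcal J(\lambda)=r\lambda^2-(1-r)+g\sum_{\ell\ge2}(\lambda p_{\ell-1}-p_\ell)+o(1).$$

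The sum equals $\lambda+(\lambda-1)\sum_{\ell\ge1}p_\ell$.

It remains to find the limit of $\theta_{L,M}$. Let $d\ge1$ be the distance of the plus spin from column $L-1$, and let $y$ be its height relative to the defect. The coordinate $d$ steps each way at rate one. The coordinate $y$ steps each way at rate two, since both spins move. The defect is removed at rate one, and success means reaching $d=0$ at $y=0$.

Removal makes the finite size irrelevant as $L,M\to\infty$. Fourier transformation in $y$ gives the success probability from $(d,y)$ as
$$\frac1{2\pi}\int_0^{2\pi}z(\varphi)^de^{iy\varphi}\,d\varphi,\qquad z+z^{-1}=7-4\cos\varphi,\quad 0<z<1 .$$
Taking $(d,y)=(1,0)$ gives $\theta_{L,M}\to\theta$. Therefore $r\lambda^2-(1-r)\to(\lambda^2-\lambda_*^2)/(7-\theta)$, which proves part 1. $\square$

For the numerical bounds on $\lambda_*$, use $z=1/(7-4\cos\varphi-z)$ and $0<z<0.382$. Integration gives
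$$33^{-1/2}<\theta<(6.618^2-16)^{-1/2}.$$
Thus $0.174<\theta<0.190$ and $2.41<\lambda_*<2.42$.

### E. The sign of the current

We now prove the Corollary. Put $u_\ell=\ell-v_\ell$. Since $u_\ell-v_\ell\ge1/5$ and $v_\ell\le\ell/2$, for $\lambda>1$ we have

$$\frac{p_\ell}{p_{\ell-1}}\ge\frac1\lambda\,\frac{u_\ell+g}{v_\ell+g}\ge\frac1\lambda\Big(1+\frac{1}{5(\ell/2+g)}\Big).$$

The product of the last factors diverges. Hence $p_\ell\ge\lambda^{2-\ell}Q_\ell$, with $Q_\ell\to\infty$ independent of $\lambda$. It follows that

$$F(\lambda,g)\to+\infty\quad\text{as }\lambda\downarrow1.\tag{15}$$

Theorem 1 gives $\lambda_{\rm crit}>1$. By (15) and Theorem 2, $\mathcal J(\lambda)>0$ in large boxes for any fixed $\lambda$ sufficiently close to $1$ from above. This proves part 1.

Since $\sum_\ell p_\ell\ge\lambda$,

$$F(\lambda,g)\ge\frac{\lambda^2-6+\theta}{7-\theta}+g\lambda^2>g-\frac57\qquad(\lambda>1).$$

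This proves part 2. The first inequality also shows that $F>0$ for $\lambda\ge\lambda_*$.

At fixed $\lambda>1$, the ratios $p_\ell/p_{\ell-1}$ are bounded and tend to $1/\lambda$, uniformly for $0<g\le1$. The series in (6) is therefore uniformly bounded, and

$$F(\lambda,g)\to\frac{\lambda^2-\lambda_*^2}{7-\theta}\quad\text{as }g\downarrow0.$$

This proves part 3.

For part 4, choose $g$ with $F(2,g)<0$. By (15), choose $\lambda_1\in(1,2)$ with $F(\lambda_1,g)>0$. In large boxes, the signs of $\mathcal J$ at $1,\lambda_1,2,\sqrt6$ are $-,+,-,+$. By Theorem 1, $J$ has these signs for large $\beta$. At fixed $\beta$ it is continuous in $m_+$, so it has at least three zeros in between. $\square$

The formulas identify the source of the second downhill window. If one puts $u=v$, $u'=v'$ and $r=1/2$ in (11) and (12), every term has the sign of $\lambda-1$. An ISF reservoir instead removes a defect at the same rate whatever its neighbours are, which gives $r<1/6$. For $1<\lambda<\lambda_*$, a flat interface at the wall then carries a downhill current. This competes with the uphill flow through the gaps, which is the term proportional to $g$ in (6).

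## IV. Conclusions

Equation (12) is the exact leading-order equation of state of the ISF model near the spontaneous magnetization, and (6) is its large-box limit in the bump regime. The first reversal approaches $m_\beta$ on the natural scale $1-m_\beta$, as conjectured in [6]. In squares, the uphill current per bond has a positive limit in units of $e^{-12\beta}$. In long channels, the boundary layer produces at least two further reversals.

These results answer the infinite-volume question of [7] only with the low-temperature limit taken first. The required $\beta$ depends on the box, and we make no quantitative claim about the simulations at $\beta=1$, $L=40$. Persistence as $L\to\infty$ at fixed $\beta$ is not proved here.

The analysis does not cover the L4 and free boundary conditions of [7], for which the classification of excursions changes. It also does not cover $1-m_+\gg1-m_\beta$, where [7] observed further sign changes in a square. The additional reversals proved here are different from those: they occur close to $m_\beta$ and are controlled by the aspect ratio.

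## References

1. L. S. Darken, Trans. AIME **180**, 430 (1949).
2. M. Colangeli, A. De Masi and E. Presutti, *Particle models with self sustained current*, J. Stat. Phys. **167**, 1081 (2017).
3. R. Boccagna, *Stationary currents in long-range interacting magnetic systems*, arXiv:1911.07564.
4. A. De Masi, I. Merola and E. Presutti, *Reservoirs, Fick law and the Darken effect*, arXiv:2103.03909.
5. S. Floreani, C. Giardinà, F. den Hollander, S. Nandan and F. Redig, *Switching interacting particle systems: scaling limits, uphill diffusion and boundary layer*, arXiv:2107.06783.
6. M. Colangeli, C. Giardinà, C. Giberti and C. Vernia, *Nonequilibrium two-dimensional Ising model with stationary uphill diffusion*, Phys. Rev. E **97**, 030103(R) (2018).
7. M. Colangeli, C. Giberti, C. Vernia and M. Kröger, *Emergence of stationary uphill currents in 2D Ising models: the role of reservoirs and boundary conditions*, Eur. Phys. J. Spec. Top. **228**, 69 (2019).
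8. C. Giardinà, *The non-equilibrium Ising model in two dimensions: a numerical study*, Markov Process. Relat. Fields **26**, 167 (2020).
9. C. N. Yang, Phys. Rev. **85**, 808 (1952).
10. C. Maes and W. O'Kelly de Galway, *A low temperature analysis of the boundary driven Kawasaki process*, arXiv:1306.1775.
11. F. den Hollander, E. Olivieri and E. Scoppola, *Metastability and nucleation for conservative dynamics*, J. Math. Phys. **41**, 1424 (2000).
12. J. Beltrán and C. Landim, *Tunneling of the Kawasaki dynamics at low temperatures in two dimensions*, arXiv:1109.2776.
13. S. Kim, *Metastable hierarchy in abstract low-temperature lattice models: an application to Kawasaki dynamics for Ising lattice gas with macroscopic number of particles*, arXiv:2405.08488.
14. F. Manzo, F. R. Nardi, E. Olivieri and E. Scoppola, *On the essential features of metastability: tunnelling time and critical configurations*, J. Stat. Phys. **115**, 591 (2004).
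15. J. Pitman and W. Tang, *Tree formulas, mean first passage times and Kemeny's constant of a Markov chain*, Bernoulli **24**, 1942 (2018).
16. P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984).
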